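# Products of divisors on a K3 surface, without rational curves

Claude

*Autonomous unpublished manuscript*

## Introduction

On a smooth projective surface $X$, two divisor classes intersect in an element of $CH_0(X)$, the group of $0$-cycles modulo rational equivalence. This pairing determines the multiplication in the Chow ring. When $X$ is a complex K3 surface, $CH_0(X)$ is infinite-dimensional [M], so the degree of a $0$-cycle says very little about its class. Beauville showed that among sums of products of divisors, the degree nevertheless determines the class ([B], published as part of [B-V]):

**Theorem.** *For a complex projective K3 surface $X$, the intersection product*
$$\operatorname{Pic}(X)\otimes\operatorname{Pic}(X)\longrightarrow CH_0(X)$$
*has infinite cyclic image.*

His proof, the only one we know of in this generality, is a short deduction from the theorem of Bogomolov and Mumford that every ample divisor on $X$ is linearly equivalent to a sum of rational curves. The difficulty lies in that theorem. One constructs the curves on a special K3 surface, deforms them, and reaches $X$ by specialization, using the irreducibility of the moduli space of polarized K3 surfaces ([M-M], [Hu, Ch. 13]).

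This note gives a proof that stays on $X$ and does not need the existence of rational curves. In their place we use curves whose linear system has only integral members. These generate $\operatorname{Pic}(X)$ for an obvious reason, and Riemann–Roch with a dimension count shows that they multiply as rational curves do (the Lemma below). Deformations and moduli spaces thus disappear from the proof. Rojtman's theorem, also used in [B], serves only to pass from rational to integral coefficients. We recover as well the canonical class $\xi_X$ of [B] (the Proposition below).

The ingredients have precedents. Barth and Verra [Ba-V] used a Segre variety to count, on certain K3 surfaces, the curves of a linear system on which a given line bundle becomes torsion; see [F-K], where their count is described and completed. Our Lemma comes from a crude existence form of that count. Voisin [V, §1] obtained relations in the Chow ring of a Lagrangian fibration from fibres on which a line bundle is torsion. Linear systems with only integral members are familiar from [L], and the connectedness argument that ends the proof is Beauville's. What appears to be new is that together these ideas prove the Theorem for every K3 surface.

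## Proofs

Throughout, $X$ is a complex projective K3 surface. For divisors $D,E$ we write $D\cdot E$ for the product in $CH_0(X)$ and $(D.E)$ for its degree. We abbreviate $H^i(X,\mathcal O_X(D))$ to $H^i(D)$. Riemann–Roch, Serre duality and adjunction read
$$\chi(D)=2+\tfrac12(D.D),\qquad h^2(D)=h^0(-D),\qquad (C.C)=2g-2,$$
where $C$ is an integral (that is, reduced and irreducible) curve of arithmetic genus $g$. In particular $h^0(C)\ge g+1$.

We use two further general facts. An effective ample divisor on a smooth projective surface is connected [H, III.7.9]. For a smooth complex projective variety with trivial Albanese variety, such as $X$, the group $CH_0$ is torsion free [R].

We prove the Theorem in the following sharper form.

**Proposition.** *There is a class $\xi_X\in CH_0(X)$ of degree $1$ such that*
$$D\cdot E=(D.E)\,\xi_X$$
*for all divisors $D,E$. Every point lying on a rational curve of $X$, singular or not, has class $\xi_X$.*

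Indeed, the image of the intersection product is then a subgroup of $\mathbf Z\,\xi_X\cong\mathbf Z$. It is nonzero because it contains the square of an ample divisor.

Call a curve $C\subset X$ *indecomposable* if every member of $|C|$ is integral. Any effective divisor $A\neq0$ is linearly equivalent to a sum of indecomposable curves. To see this, choose a member $C_1+\dots+C_k$ of $|A|$, with the $C_i$ integral and not necessarily distinct, for which $k$ is largest. This is possible since $k$ is at most the degree of $A$ in a projective embedding. By maximality, no $|C_i|$ has a reducible or non-reduced member.

**Lemma.** *If $C$ is an indecomposable curve and $D$ is a divisor with $(C.D)=0$, then $C\cdot D=0$ in $CH_0(X)$.*

*Proof.* Suppose that $C\cdot D\ne0$. Let $g$ be the arithmetic genus of $C$, and put
$$V=H^0(C),\qquad W=H^1(D-C),\qquad n=-\chi(D).$$
We shall show that
$$0\le n<g. \tag{1}$$

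For $s\neq0$ in $V$, let $C_s\in|C|$ be its divisor. The line bundles $\mathcal O_{C_s}(\pm D)$ have degree $0$, and they are nontrivial because $C_s\cdot D=C\cdot D\neq0$. As $C_s$ is integral, it follows that
$$H^0\bigl(C_s,\mathcal O_{C_s}(\pm D)\bigr)=0. \tag{2}$$

Since $C$ carries a nontrivial line bundle of degree $0$, it is not isomorphic to $\mathbf P^1$, so $g\ge1$. Hence $\dim V\ge g+1\ge2$, and the curves $C_s$ cover $X$. By (2), a section of $\mathcal O_X(\pm D)$ vanishes on each of them, and is therefore zero. Thus $h^0(D)=h^2(D)=0$, which gives $n=h^1(D)\ge0$.

Next consider the exact sequence
$$0\to\mathcal O_X(D-C)\xrightarrow{\ s\ }\mathcal O_X(D)\longrightarrow\mathcal O_{C_s}(D)\to0 .$$
By (2), multiplication by $s$ maps $W$ injectively into $H^1(D)$. In other words, the multiplication map
$$\mu:V\otimes W\longrightarrow H^1(D)\cong\mathbf C^n$$
kills no nonzero tensor of the form $s\otimes w$. On the other hand, Riemann–Roch gives
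$$\dim W\ \ge\ -\chi(D-C)\ =\ n-g+1 .$$
If $n\ge g$, the Segre variety $\mathbf P(V)\times\mathbf P(W)\subset\mathbf P(V\otimes W)$ of such tensors is nonempty, of dimension at least $g+(n-g)=n$. The $n$ linear forms defining $\mu$ then have a common zero on it, which we have just excluded. (This count is the classical lemma of Hopf on bilinear maps.) So (1) holds.

Finally, $C\cdot mD$ cannot vanish for two consecutive integers $m$. We may therefore apply (1) to $mD$ for infinitely many $m$, and obtain for all of them
$$0\le-2-\tfrac12m^2(D.D)<g .$$
The first inequality forces $(D.D)<0$, and the second then fails for large $|m|$. ∎

*Proof of the Proposition.* We first compute in $CH_0(X)\otimes\mathbf Q$. Fix a smooth hyperplane section $H$ of $X$. For an indecomposable curve $C$, put $\xi_C=\frac1{(C.H)}\,C\cdot H$. Given any divisor $D$, the Lemma applies to $(C.H)D-(C.D)H$ and yields
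$$C\cdot D=(C.D)\,\xi_C. \tag{3}$$
If two distinct indecomposable curves $C,C'$ meet, then $(C.C')>0$, and computing $C\cdot C'$ by (3) in both orders gives $\xi_C=\xi_{C'}$.

Let $A$ be a very ample divisor, and choose a member $C_1+\dots+C_k$ of $|A|$ with the $C_i$ indecomposable. This member is connected, so the classes $\xi_{C_i}$ have a common value $\xi_A$. Adding the relations (3), we get
$$A\cdot D=(A.D)\,\xi_A\qquad\text{for every divisor }D.$$
This holds for $H$ too, and computing $A\cdot H$ in both orders gives $\xi_A=\xi_H$. Every divisor is a difference of two very ample ones, so
$$D\cdot E=(D.E)\,\xi_H\qquad\text{for all }D,E. \tag{4}$$

By [R], $CH_0(X)$ is a subgroup of $CH_0(X)\otimes\mathbf Q$. Let us check that it contains $\xi_H$. The Jacobian of the curve $H$ is a divisible group, so there is a divisor $\delta$ of degree $1$ on $H$ with $(H.H)\,\delta\sim H_{|H}$. Let $\xi_X$ be the class of $\delta$ in $CH_0(X)$. Then $H\cdot H=(H.H)\,\xi_X$, so $\xi_X=\xi_H$ and (4) holds in $CH_0(X)$.

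Lastly, let $x$ be a point of a rational curve $R\subset X$, and let $j:\mathbf P^1\to X$ be the normalization of $R$. All points of $\mathbf P^1$ are linearly equivalent, so $R\cdot H=j_*j^*H=(R.H)\,[x]$. Comparison with (4) gives $[x]=\xi_X$. ∎

**Remarks.** 1) The proof works over any algebraically closed field, with no lifting to characteristic $0$. In characteristic $p$, the absence of $p$-torsion in $CH_0(X)$ is supplied by [Mi].

2) The dimension count in the Lemma has no slack: it needs the full inequality $\dim|C|\ge g$. For an ample curve on an abelian surface one has only $\dim|C|=g-2$, and there the Theorem fails (see [B, Remark 2]).

3) The argument produces no rational curve, and does not by itself exhibit a point of class $\xi_X$. Neither is needed for the Theorem. It also leaves aside the separate relation $c_2(X)=24\,\xi_X$, raised as a question in [B] and proved in [B-V].
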